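\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\providecommand{\abs}[1]{\left\vert #1 \right\vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title{Large Least Split Primes by Counting Reduced Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fiori's lower bound for the least prime in the Chebotarev density theorem, with the same constant.
The original argument depends on the analytic class number formula and on Chowla's theorem about small values of $L(1,\chi)$.
We replace both by one elementary count of reduced binary quadratic forms.
\end{abstract}
\maketitle

\section{Introduction}

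This note gives a simpler proof of the following theorem of Fiori \cite{Fiori}. We write $D_L$ for the discriminant of a number field $L$ and $\gamma$ for Euler's constant.

\begin{thm}\label{thm:main}
There is an infinite family of finite Galois extensions $L/\mathbb{Q}$ such that, as $\abs{D_L}\to\infty$ in the family, the least rational prime $p$ splitting completely in $L$ satisfies
\[ p\ge (1+o(1))\left(\frac{3e^{\gamma}}{2\pi}\right)^2\left(\frac{\log\abs{D_L}\,\log(2\log\log\abs{D_L})}{\log\log\abs{D_L}}\right)^2. \]
\end{thm}

The theorem is unconditional. It limits what can be achieved in the following question.

\begin{problem*}
Given a nontrivial Galois extension $L/K$ of number fields and a conjugacy class of its Galois group, bound in terms of $\abs{D_L}$ the least norm $P$ of an unramified degree one prime of $K$ whose Frobenius lies in that class.
\end{problem*}

Known upper bounds include these.
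\begin{itemize}
\item Under the Generalized Riemann Hypothesis (GRH), Lagarias and Odlyzko \cite{LO} obtained $P\le(\log\abs{D_L})^{2+o(1)}$, and Bach and Sorenson \cite{BS} obtained $P\ll(\log\abs{D_L})^2$ with an explicit constant.
\item Without GRH, Lagarias, Montgomery and Odlyzko \cite{LMO} bounded $P$ by a fixed power of $\abs{D_L}$. Explicit exponents are given in \cite{Zaman,KNW,AK}.
\item Frei, Sofos and Widmer \cite{FSW} bound $P$ by a power of $\log\abs{D_L}$, given a fixed zero-free half-plane for $\zeta_L$. They also discuss recent work on such half-planes.
\end{itemize}
Theorem \ref{thm:main} shows that the exponent $2$ in the first item cannot be lowered.

\begin{rmk*}
As in \cite{Fiori}, the fields $L$ are Hilbert class fields of imaginary quadratic fields with small class number. Lemma \ref{lem:field} and the closing computation follow that paper, and are proved here in full. Sardari \cite{Sardari} also observed that the principal class contains no small split primes.

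The difficulty lies in producing the small class numbers. In \cite{Fiori} they come from Chowla's theorem on $L(1,\chi)$, quoted without proof. Our contribution is Lemma \ref{lem:count}, which produces them directly, with no $L$-functions and no character sums.
\end{rmk*}

\section{Proofs}

We use three textbook facts. In the first two, $K$ is an imaginary quadratic field of discriminant $-d$ and class number $h_K$. The letter $\ell$ always denotes a prime.
\begin{enumerate}
\item[(A)] The Hilbert class field $L$ of $K$ is Galois over $\mathbb{Q}$, and is unramified of degree $h_K$ over $K$. A prime of $K$ splits completely in $L$ exactly when it is principal \cite[\S5]{Cox}.
\item[(B)] The number of reduced forms of discriminant $-d$ is $h_K$ \cite[Theorems 2.8 and 5.30]{Cox}. In particular $h_K\le R(d)$, where for any integer $d>0$ we put
\[ R(d)=\#\{(a,b,c)\in\mathbb{Z}^3 : 4ac-b^2=d,\ \abs{b}\le a\le c\}. \]
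\item[(C)] Mertens' formula: $\prod_{\ell\le n}(1-1/\ell)\sim e^{-\gamma}/\log n$ \cite[Theorem 429]{HW}.
\end{enumerate}

\begin{lemma}\label{lem:field}
Let $d\equiv3\pmod 4$ be positive and squarefree, and let $L$ be the Hilbert class field of $K=\mathbb{Q}(\sqrt{-d})$. Then $\abs{D_L}=d^{h_K}$, and every prime $p$ splitting completely in $L$ is at least $d/4$.
\end{lemma}
\begin{proof}
The first claim holds because $D_K=-d$ and $L/K$ is unramified of degree $h_K$. For the second, a prime of $K$ above $p$ has norm $p$ and splits completely in $L$. By (A) it has a generator $(u+v\sqrt{-d})/2$ with $u,v\in\mathbb{Z}$. Hence $4p=u^2+dv^2$, and $v\ne0$ because $4p$ is not a square.
\end{proof}

\begin{rmk}
To make $h_K$ small we take $d$ from a progression in which the coefficient $a$ can have no small prime factor. Each remaining $a$ allows at most about $a$ values of $b$, and each pair $(a,b)$ occurs for at most about one $d$ in $a$. So each remaining $a$ contributes at most about one form on average, and (C) tells us how many $a$ remain.
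\end{rmk}

Let $n\ge4$ be an integer. From now on all asymptotics refer to $n\to\infty$. Put
\[ q=n!,\qquad T=q^3,\qquad N=q^4. \]
By the Chinese remainder theorem, choose $r\equiv3\pmod8$ such that $-r$ is a quadratic nonresidue modulo every odd $\ell\le n$. The set
\[ \mathcal{D}=\{d\equiv r \ (\mathrm{mod}\ q) : T^2-qN<d\le T^2\} \]
has $N$ elements. Each of them is coprime to $q$, is congruent to $3$ modulo $8$, and satisfies $d\sim T^2$.

\begin{lemma}\label{lem:count}
We have
\[ \frac1N\sum_{d\in\mathcal{D}}R(d)\le(1+o(1))\,\frac{\pi}{6}\,\frac{\varphi(q)}{q}\,T. \]
\end{lemma}
\begin{proof}
Suppose $(a,b,c)$ is counted by $R(d)$ with $d\in\mathcal{D}$. Then $a\ge1$ and $b$ is odd. Also $(a,q)=1$: if some $\ell\le n$ divided $a$, then $-d\equiv b^2\pmod{4\ell}$, contrary to the choice of $r$. Finally, $c\ge a$ gives $4a^2-b^2\le T^2$. This says that $\abs{b}/a$ lies in the interval
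\[ I_a=\bigl\{t\in[0,1] : a\le T/\sqrt{4-t^2}\bigr\}, \]
and in particular $a\le T$. Let $w(a)$ be the length of $I_a$, taken to be $0$ if $I_a$ is empty.

Fix $a\le T$ coprime to $q$. The interval $aI_a$ contains at most $aw(a)/2+1$ odd integers, so there are at most $aw(a)+2$ choices for $b$. Given $b$, we need $d\equiv-b^2\pmod a$. Since $(a,q)=1$, the number of such $d\in\mathcal{D}$ is at most $N/a+1\le(1+1/q)N/a$. Given $b$ and $d$, there is at most one $c$. Therefore
\begin{equation}\label{eq:sum}
\frac1N\sum_{d\in\mathcal{D}}R(d)\le\Bigl(1+\frac1q\Bigr)\sum_{\substack{1\le a\le T\\(a,q)=1}}\Bigl(w(a)+\frac2a\Bigr).
\end{equation}
At most $\varphi(q)(x/q+1)$ positive integers up to $x$ are coprime to $q$. Writing $w(a)=\int_{I_a}dt$ and exchanging the sum and the integral, we get
\[ \sum_{\substack{1\le a\le T\\(a,q)=1}}w(a)\le\varphi(q)\int_0^1\Bigl(\frac{T}{q\sqrt{4-t^2}}+1\Bigr)dt=\frac\pi6\,\frac{\varphi(q)}{q}\,T+\varphi(q). \]
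The main term is at least $\pi q^2/6$. The term $\varphi(q)$ and the sum of $2/a$ in \eqref{eq:sum} are both $O(q)$, so the lemma follows.
\end{proof}

The class numbers we need can now be read off.

\begin{thm}\label{thm:small}
For every large $n$ there is a squarefree $d\in\mathcal{D}$ such that $K=\mathbb{Q}(\sqrt{-d})$ satisfies
\[ h_K\le(1+o(1))\,\frac{\pi}{6e^{\gamma}}\,\frac{\sqrt d}{\log\log d}. \]
\end{thm}
\begin{proof}
If $d\in\mathcal{D}$ is not squarefree, then $\ell^2\mid d$ for some $\ell$ with $n<\ell\le T$. The number of such $d$ is at most
\[ \sum_{n<\ell\le T}\Bigl(\frac{N}{\ell^2}+1\Bigr)\le\frac Nn+T=o(N). \]
Among the $(1-o(1))N$ squarefree elements of $\mathcal{D}$, choose $d$ with $R(d)$ least. By (B), Lemma \ref{lem:count} and (C),
\[ h_K\le R(d)\le(1+o(1))\,\frac{\pi}{6e^\gamma}\,\frac{T}{\log n}. \]
Here $T\sim\sqrt d$. Also $\log n\sim\log\log d$, because $\log d\sim6\log n!\sim 6n\log n$.
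\end{proof}

Under the class number formula, this bound is equivalent to that of Chowla \cite{Chowla}, which Littlewood \cite{Littlewood} had found assuming GRH. For refinements see \cite{GS,DYZZ}. Two ideas in our proof are classical. Averaging over a progression that prescribes the behaviour of the small primes is the usual way to find extreme values of $L(1,\chi)$; see \cite{Chowla,BCE}. Counting reduced forms to average class numbers goes back to the work of Lipschitz and Mertens on Gauss's mean value formula; see \cite{Mertens}. Lemma \ref{lem:count} performs that count inside the progression, where only an upper bound is required.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each large $n$ take $d$ and $K$ from Theorem \ref{thm:small}, and let $L$ be the Hilbert class field of $K$. These fields are Galois over $\mathbb{Q}$, and there are infinitely many because $\abs{D_L}\ge d\to\infty$. By Lemma \ref{lem:field} and Theorem \ref{thm:small},
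\[ e<\log\abs{D_L}=h_K\log d\le U,\qquad\text{where}\quad U\sim\frac{\pi}{6e^\gamma}\,\frac{\sqrt d\,\log d}{\log\log d}. \]
Note that $\log U\sim\frac12\log d$ and $\log(2\log U)\sim\log\log d$. The function $\Phi(x)=(x/\log x)\log(2\log x)$ increases for $x\ge e$, since both factors are positive and increasing there. Hence
\[ \frac{3e^\gamma}{2\pi}\,\Phi(\log\abs{D_L})\le\frac{3e^\gamma}{2\pi}\,\Phi(U)\sim\frac{\sqrt d}{2}. \]
Lemma \ref{lem:field} gives $\sqrt d/2\le\sqrt p$, and squaring completes the proof.
\end{proof}

\section{Numerics}

The count can be followed by hand when $n=4$, where the progression is $d\equiv19\pmod{24}$. Table \ref{table:forms} lists its first eighteen positive terms, all squarefree, with the reduced forms other than $(1,1,(d+1)/4)$ and the least prime $p$ splitting completely in the Hilbert class field. These $d$ are far smaller than the elements of $\mathcal{D}$, and the table plays no part in the proof.

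Every leading coefficient is coprime to $6$. The class numbers add up to $42$, while the main term $\frac\pi6\frac{\varphi(24)}{24}\sqrt d$ suggested by Lemma \ref{lem:count} adds up to about $44.5$.

\begin{table}[ht]
\caption{Reduced forms and least split primes for $d\equiv19\pmod{24}$}\label{table:forms}
{\small
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & Other reduced forms & $h_K$ & $p$\\
\hline
$19$ & none & $1$ & $5$\\
$43$ & none & $1$ & $11$\\
$67$ & none & $1$ & $17$\\
$91$ & $(5,3,5)$ & $2$ & $23$\\
$115$ & $(5,5,7)$ & $2$ & $29$\\
$139$ & $(5,\pm1,7)$ & $3$ & $37$\\
$163$ & none & $1$ & $41$\\
$187$ & $(7,3,7)$ & $2$ & $47$\\
$211$ & $(5,\pm3,11)$ & $3$ & $53$\\
\hline
\end{tabular}\hfil
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & Other reduced forms & $h_K$ & $p$\\
\hline
$235$ & $(5,5,13)$ & $2$ & $59$\\
$259$ & $(5,\pm1,13)$, $(7,7,11)$ & $4$ & $67$\\
$283$ & $(7,\pm5,11)$ & $3$ & $71$\\
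$307$ & $(7,\pm1,11)$ & $3$ & $79$\\
$331$ & $(5,\pm3,17)$ & $3$ & $83$\\
$355$ & $(5,5,19)$, $(7,\pm3,13)$ & $4$ & $89$\\
$379$ & $(5,\pm1,19)$ & $3$ & $97$\\
$403$ & $(11,9,11)$ & $2$ & $101$\\
$427$ & $(7,7,17)$ & $2$ & $107$\\
\hline
\end{tabular}
}
\end{table}

\end{document}
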